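\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\RN}{\mathbb{R}^2}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\ii}{{\rm i}}

\begin{document}
\title[A short proof of the existence of mixed type solutions]
{A short proof of the existence of mixed type solutions
in rank two Chern-Simons theories in $\mathbb{R}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choe, Kim, Lee and Lin constructed partially blowing up mixed type solutions of
the $SU(3)$, $SO(5)$ and $G_2$ Chern-Simons systems in $\RN$, starting from a
non-degenerate topological solution of the Abelian equation. We give a short,
self-contained proof of their theorem. It applies the Schauder-Tychonoff theorem
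once, in a weak topology, and it needs no correction of the approximate solution,
no Lipschitz estimates and no Taylor expansion of the reduced problem. With one
more computation, it also settles the case of two vortices that they left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relativistic self-dual non-Abelian Chern-Simons model of
Kao-Lee \cite{KL} and Dunne \cite{D}. For a gauge group of rank two, Dunne's
algebraic ansatz turns the static self-dual equations into the system
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\Delta u_1+2e^{u_1}-ae^{u_2}-4e^{2u_1}+2ae^{2u_2}-a(b-2)e^{u_1+u_2}
 =4\pi\sum_{j=1}^{N_1}\delta_{p_j},\\
&\Delta u_2+2e^{u_2}-be^{u_1}-4e^{2u_2}+2be^{2u_1}-b(a-2)e^{u_1+u_2}
 =4\pi\sum_{k=1}^{N_2}\delta_{q_k}
\end{aligned}\right.
\end{equation}
in $\RN$. The vortex points $p_j,q_k$ may be repeated. Up to order, $(a,b)$ is
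$(1,1)$, $(1,2)$ or $(1,3)$, according as the group is $SU(3)$, $SO(5)$ or $G_2$.
One distinguishes three kinds of behavior as $|x|\to\infty$. A solution is
\begin{enumerate}
\item[(i)] topological if both components have finite limits,
\item[(ii)] non-topological if both components tend to $-\infty$,
\item[(iii)] of mixed type if one tends to $-\ln2$ and the other to $-\infty$.
\end{enumerate}

The Abelian counterpart of \eqref{eq:main} is the Chern-Simons Higgs equation
\begin{equation}\label{eq:CSH}
\Delta U+f(U)=4\pi\sum_{j=1}^{N_1}\delta_{p_j}\quad\mbox{in }\RN,
\qquad f(t)=e^t(1-e^t).
\end{equation}
It has a topological solution, meaning one with $U\to0$ at infinity, for any
choice of the $p_j$ \cite{SY,Wa}. Such a solution is \emph{non-degenerate} if
\[ \mathcal L_1=\Delta+f'(U):H^2(\RN)\to L^2(\RN) \]
is an isomorphism. This holds, for instance, when the $p_j$ are close together or
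far apart \cite{Ch}.

Topological solutions of \eqref{eq:main} were found by Yang \cite{Y}. For
non-topological solutions see \cite{ALW,KLL}. Radial solutions of mixed type are
due to Choe, Kim and Lin \cite{CKL1,CKL2}. General vortex configurations were
treated by Choe, Kim, Lee and Lin \cite{CKLL}, and our purpose is to give a
simpler proof of their result. To state it, put
\[ n=bN_1+2N_2,\qquad \lambda=1+\frac n2,\qquad \nu=\frac14(4-ab)(2+b), \]
\[ P(x)=\prod_{j=1}^{N_1}|x-p_j|^b\prod_{k=1}^{N_2}|x-q_k|^2,
 \qquad P_\e(y)=\e^nP(y/\e), \]
and consider the Liouville equation
\begin{equation}\label{eq:Liouville}
\Delta W+\nu e^W=2\pi n\delta_0\quad\mbox{in }\RN,\qquad e^W\in L^1(\RN).
\end{equation}

\begin{theorem}[\cite{CKLL}]\label{T1}
Let $U$ be a non-degenerate topological solution of \eqref{eq:CSH}. Assume that
\begin{enumerate}
\item $bN_1+2N_2\ge3$, or
\item $bN_1+2N_2\le2$ and all the vortex points are at the origin.
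\end{enumerate}
Then for every sufficiently small $\e>0$ there is a solution
$(u_{1,\e},u_{2,\e})$ of \eqref{eq:main} with
\[ u_{1,\e}(x)\to-\ln2,\qquad u_{2,\e}(x)=-2\beta_\e\ln|x|+O(1)
 \qquad\mbox{as }|x|\to\infty. \]
As $\e\to0$ we have $\beta_\e=\frac{bN_1}2+N_2+2+O(\e^2)$, and
$u_{1,\e}+\ln2-U\to0$ uniformly in $\RN$. Moreover
$w_\e=(u_{2,\e}+\frac b2U)(\cdot/\e)-2\ln\e$ converges to a solution $W$ of
\eqref{eq:Liouville}, in the sense that
\begin{equation}\label{eq:conv}
w_\e-\ln P_\e\to W-n\ln|\cdot|\quad\mbox{in }C^0_{loc}(\RN).
\end{equation}
\end{theorem}

In \cite{CKLL} the last assertion is written as $w_\e\to W$ in $C^0_{loc}(\RN)$.
Since $w_\e$ is singular at the points $\e p_j,\e q_k$ and $W$ is singular at $0$,
this has to be read as the convergence \eqref{eq:conv} of the regular parts, which
is what is proved there. It implies $e^{w_\e}\to e^W$ in $C^0_{loc}(\RN)$ and
$w_\e\to W$ in $C^0_{loc}(\RN\setminus\{0\})$.

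Up to translation, (1) and (2) exclude only the case $b=1$, $N_1=2$, $N_2=0$,
$p_1\ne p_2$. It is left open in the closing remark of \cite{CKLL}, and we know of
no later treatment. Our argument covers it too.

\begin{theorem}\label{T2}
Theorem \ref{T1} remains true without the conditions {\rm(1)} and {\rm(2)}.
\end{theorem}

The proof in \cite{CKLL} is a Lyapunov-Schmidt reduction. The profile $U$ is first
corrected by a cut-off multiple of $\e^2e^{W(\e x)}$. A projected problem is then
solved by contraction for each value of a parameter $\alpha\in\mathbb C$ in $W$.
The reduced equation is expanded in $\e$ and $\alpha$ and solved by Brouwer's
theorem, and $\lambda=1$ requires a separate construction. Three observations
remove most of this work.

First, the correction is unnecessary. It is enough to bound $u_1+\ln2-U$ by $C\e$
in $H^2(\RN)$. This difference enters the reduced equation linearly to leading
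order, so only its rescaled \emph{weak} limit matters, and that limit can be read
off from the first equation. Second, the two error terms and $\alpha$ can be found
together, as a fixed point of a weakly continuous map. This requires only one upper
bound for each right-hand side. Third, the reduced equation has a sign on the whole
unit disc, which is visible after a change of variables and a reflection.

We keep from \cite{CKLL,KLL} the use of different scales for the two components,
and from \cite{CKLL} the combination $u_2+\frac b2u_1$. Our limiting reduced
equation agrees with theirs. The idea of perturbing the Liouville solutions and
adjusting $\alpha$ goes back to Chae and Imanuvilov \cite{CI}. Lemma
\ref{lem:kernel} is known (see \cite{DEM} for integer $\lambda$); we prove it by
linearizing a holomorphic invariant, an idea taken from Lin, Wei and Ye
\cite{LWY}. The projection onto a convex set in Section 3 is a standard device for
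variational inequalities \cite{HS}. The proof itself uses only standard elliptic
theory and the Schauder-Tychonoff theorem: a continuous self-map of a nonempty
compact convex subset of a locally convex space has a fixed point.

Section 2 describes the two profiles and the linearized Liouville operator.
Section 3 contains the proofs of both theorems.

\section{Basic Estimates: Profiles and Linear Theory}

We identify $\RN$ with $\mathbb C$ and write $\sigma(y)=(1+|y|^2)^{1/2}$. A
translation in $x$ moves $y=\e x$ by $O(\e)$ and does not affect the conclusions
of Theorem \ref{T1}. So we may assume that $b\sum p_j+2\sum q_k=0$. Expanding
$\ln|1-p/x|$ at infinity then gives
\begin{equation}\label{eq:P}
P(x)=|x|^n\big(1+A(x)+O(|x|^{-3})\big),\qquad A(x)=\Ree\frac{\tau}{x^2},
\end{equation}
where $\tau=-\frac12\big(b\sum p_j^2+2\sum q_k^2\big)\in\mathbb C$.

Near infinity, $\Delta U=c(x)U$ with $c(x)\to1$, so $U=O(e^{-|x|/2})$ by the
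maximum principle. The same principle gives $U\equiv0$ if $N_1=0$. Since
$U-2\sum\ln|x-p_j|$ is smooth, the functions
\[ h=Pe^{-bU/2},\qquad
 \Theta(x,s)=h(x)e^{-bs/2}\,\frac{2+be^{U(x)+s}}{2+b} \]
are continuous, and $e^U$ is bounded. For $0<\e\le1$ set
\[ A_\e(y)=\e^{n-2}\big(\Theta(x,0)-|x|^n\big),\qquad x=y/\e. \]

\begin{lemma}\label{lem:A}
We have $\e^nh(y/\e)\le C\sigma^n$ and $\|\sigma^{-n}A_\e\|_{L^2}\le C$. If
$n\ge2$, then $|A_\e|\le C\sigma^{n-2}$. For each $y\ne0$, as $\e\to0$,
\[ \e^nh(y/\e)\to|y|^n,\qquad A_\e(y)\to|y|^nA(y). \]
\end{lemma}

\begin{proof}
Because $U$ decays exponentially, both $h$ and $\Theta(\cdot,0)$ have the
expansion \eqref{eq:P}. This gives the limits and the bound for $h$. If $n\ge2$,
then $|\Theta(x,0)-|x|^n|\le C(1+|x|)^{n-2}$, so $|A_\e|\le C\sigma^{n-2}$; note
that $\sigma^{-2}\in L^2$. If $n=1$, the only vortex point is $0$, so $\tau=0$ and
$\|A_\e\|_{L^2}=\|\Theta(\cdot,0)-|\cdot|\|_{L^2}<\infty$. If $n=0$, then $A_\e=0$.
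\end{proof}

Let $D$ be the closed unit disc if $\lambda\in\{2,3,\dots\}$, and let $D=\{0\}$
otherwise. For $\alpha\in D$ put $F(y)=y^\lambda+\alpha$ and
\[ W^*_\alpha=\ln\frac{8\lambda^2}{\nu(1+|F|^2)^2},\qquad
 W_\alpha=W^*_\alpha+n\ln|y|,\qquad
 \rho=\nu e^{W_\alpha}=\frac{8|F'|^2}{(1+|F|^2)^2}. \]
Then $\Delta W^*_\alpha=-\rho$, so $W_\alpha$ solves \eqref{eq:Liouville}, and
$e^{W^*_\alpha}\le C\sigma^{-2n-4}$ uniformly in $\alpha$. We also define
\[ Z_0=\frac{1-|F|^2}{1+|F|^2},\qquad Z=Z_1+\ii Z_2=\frac{F}{1+|F|^2}, \]
leaving the dependence of $\rho$, $Z_j$ and $Z$ on $\alpha$ implicit. Let
$J=\{0,1,2\}$ if $\lambda\in\mathbb N$, and $J=\{0\}$ otherwise.

\subsection{Function spaces}
We view $\RN\cup\{\infty\}$ as the round sphere $S^2$. Its area element is
$4\sigma^{-4}dy$ and $\Delta_{S^2}=\frac14\sigma^4\Delta$. We use the Hilbert
spaces
\[ X=H^2(S^2)\oplus\mathbb R\ln\sigma,\qquad
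 Y=\{g:\ \|g\|_Y=\|\sigma^2g\|_{L^2(\RN)}<\infty\}. \]
Multiplication by $\sigma^4$ identifies $Y$ with $L^2(S^2)$. Hence
$\Delta:H^2(S^2)\to Y$ is Fredholm of index zero, and it is symmetric with respect
to $dy$. Sobolev's inequality gives
\begin{equation}\label{eq:sob}
\|\xi\|_{L^\infty}\le C\|\xi\|_{H^2(\RN)},\qquad
|\eta|\le C\|\eta\|_X(1+\ln\sigma).
\end{equation}
For $g\in Y$, we set $m_\alpha(g)=\int gZ\,dy\in\mathbb C$ if
$\lambda\in\mathbb N$, and $m_\alpha(g)=0$ otherwise.

\subsection{Linearized operators}
Let $\mathcal L_{2,\alpha}=\Delta+\rho:X\to Y$. On $S^2$ the function
$\sigma^4\rho$ is Lipschitz, and the $Z_j$ with $j\in J$ are $C^2$. All of them
depend continuously on $\alpha$ in the uniform norm. In particular
$\mathcal L_{2,\alpha}$ and $m_\alpha$ are norm continuous in $\alpha$.

\begin{lemma}\label{lem:kernel}
The functions $Z_j$, $j\in J$, form a basis of the kernel of
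$\mathcal L_{2,\alpha}$ in $H^2(S^2)$.
\end{lemma}

\begin{proof}
Write $\partial=\partial/\partial y$. On the universal cover of
$\mathbb C\setminus\{0\}$ consider the system
\begin{equation}\label{eq:hess}
\Delta\psi+\rho\psi=0,\qquad
Q:=\partial^2\psi-(\partial\ln\rho)\,\partial\psi=0
\end{equation}
for real $\psi$. It says that the Hessian of $\psi$ in the metric
$\frac12\rho|dy|^2$ is $-\psi$ times the metric. So $(\psi,\nabla\psi)$ satisfies
a linear ODE along every path, and the space of solutions has dimension at most
three. The map $F$ is a local isometry from this metric to the unit sphere, and
$Z_0,2Z_1,2Z_2$ are the pull-backs of the three coordinate functions. Therefore
they form a basis of solutions.

Now let $\psi\in H^2(S^2)$ lie in the kernel. By elliptic regularity,
$\psi\in C^2(S^2)$, and $\psi$ is smooth in $\mathbb C\setminus\{0\}$. There we
have $\Delta\ln\rho=-\rho$, so
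\[ 4\bar\partial Q=-\partial(\rho\psi)+\rho\,\partial\psi+\psi\,\partial\rho=0. \]
Since $|\partial\ln\rho|\le C/|y|$, we have $Q=O(|y|^{-1})$ at $0$. Since $\psi$ is
a $C^2$ function of $1/y$ near infinity, $Q=O(|y|^{-3})$ there. Thus $yQ$ is entire
and vanishes at infinity, so $Q=0$ and $\psi=c_0Z_0+c_1Z_1+c_2Z_2$. If
$\lambda\notin\mathbb N$, then $\lambda$ is a half-integer and $\alpha=0$. In that
case $Z_1$ and $Z_2$ change sign after one turn around $0$, which forces
$c_1=c_2=0$.
\end{proof}

\begin{lemma}\label{lem:S}
There are bounded linear operators $S_\alpha:Y\to X$, norm continuous in
$\alpha\in D$, such that
\[ \mathcal L_{2,\alpha}S_\alpha g=g\qquad\mbox{whenever }m_\alpha(g)=0. \]
If $\lambda=1$, then $S_0$ maps even functions to even functions.
\end{lemma}

\begin{proof}
For $\psi\in H^2(S^2)$ let $\hat\psi=\sum_{j\in J}\big(\int\rho Z_j\psi\big)Z_j$,
and let $\mathcal M_\alpha\psi=\mathcal L_{2,\alpha}\psi+\rho\hat\psi$. This is a
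compact perturbation of $\Delta$, so it has index zero. Suppose that
$\mathcal M_\alpha\psi=g$, where $\int gZ_j=0$ for all $j\in J$. Testing with
$\hat\psi$ gives $\int\rho\hat\psi^2=0$. Hence $\hat\psi=0$ and
$\mathcal L_{2,\alpha}\psi=g$. For $g=0$, Lemma \ref{lem:kernel} then gives
$\psi=0$. So $\mathcal M_\alpha:H^2(S^2)\to Y$ is invertible, and its inverse is
continuous in $\alpha$.

Green's formula on large discs gives
$\int Z_j\,\mathcal L_{2,\alpha}\ln\sigma=2\pi Z_j(\infty)$ for $j\in J$. This
equals $-2\pi$ for $j=0$ and vanishes for $j=1,2$. Define
\[ S_\alpha g=\gamma\ln\sigma+\mathcal M_\alpha^{-1}
 \big(g-\gamma\mathcal L_{2,\alpha}\ln\sigma\big),\qquad
 \gamma=-\frac1{2\pi}\int gZ_0\,dy. \]
If $m_\alpha(g)=0$, the function in parentheses is orthogonal to every $Z_j$ with
$j\in J$, and the first paragraph gives $\mathcal L_{2,\alpha}S_\alpha g=g$. If
$\lambda=1$, then $\mathcal M_0$ commutes with $y\mapsto-y$.
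\end{proof}

\section{Existence of Solutions}

Throughout this section $y=\e x$. The functions $U,h,\xi$ are evaluated at $x$,
and $W^*_\alpha,\rho,\sigma,\eta$ are evaluated at $y$. With $v=u_1+\ln2$, the
system \eqref{eq:main} is equivalent to
\begin{align*}
\Delta v+f(v)&=ae^{u_2}\Big(1+\frac{b-2}2e^v-2e^{u_2}\Big)
 +4\pi\sum_j\delta_{p_j},\\
\Delta\Big(u_2+\frac b2v\Big)&=-\frac{4-ab}4e^{u_2}\big(2+be^v-4e^{u_2}\big)
 +\Delta\ln P.
\end{align*}
We seek $(\xi,\eta,\alpha)\in H^2(\RN)\times X\times D$ such that
\begin{equation}\label{eq:ansatz}
v=U+\e\xi,\qquad
u_2+\frac b2v=2\ln\e+\ln P_\e(y)+W^*_\alpha+\e^2\eta
\end{equation}
defines a solution. Let $\tilde\xi(y)=\e^{-1}\xi(y/\e)$, so that
$\|\tilde\xi\|_{L^2(dy)}=\|\xi\|_{L^2(dx)}$, and let
\begin{gather*}
E=\e^{-2}e^{u_2}=\e^nh\,e^{W^*_\alpha+\e^2\eta-b\e\xi/2},\\
B=\e^n\int_0^1\partial_s\Theta(x,t\e\xi)\,dt,\qquad
R=\e^{-2}\big(e^{\e^2\eta}-1-\e^2\eta\big).
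\end{gather*}
By the definitions of $\Theta$ and $A_\e$,
\begin{align*}
\frac{4-ab}4E(2+be^v)&=\nu e^{W^*_\alpha+\e^2\eta}\,\e^n\Theta(x,\e\xi)\\
&=\rho e^{\e^2\eta}+\e^2\nu e^{W^*_\alpha+\e^2\eta}(A_\e+B\tilde\xi).
\end{align*}
So the system becomes
\begin{equation}\label{eq:system}
\mathcal L_1\xi=g_1\quad(\mbox{in the variable }x),\qquad
\mathcal L_{2,\alpha}\eta=g_2\quad(\mbox{in the variable }y),
\end{equation}
where
\begin{align*}
g_1&=a\e E\Big(1+\frac{b-2}2e^v-2\e^2E\Big)
 -\frac{f(U+\e\xi)-f(U)-\e f'(U)\xi}{\e},\\
g_2&=(4-ab)E^2-\rho R-\nu e^{W^*_\alpha+\e^2\eta}(A_\e+B\tilde\xi).
\end{align*}

\subsection{The fixed point}
Let $\Pi:\mathbb C\to D$ be the nearest point projection, and let
\[ \kappa=\frac{16-ab^3}{(4-ab)(2+b)^2}. \]
Note that $\kappa\ne0$ for each of the five pairs $(a,b)$.

\begin{proposition}\label{prop:fixed}
There are constants $M_1,M_2$ such that, for all small $\e>0$, the map
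\[ \Gamma_\e(\xi,\eta,\alpha)=\Big(\mathcal L_1^{-1}g_1,\ S_\alpha g_2,\
 \Pi\big(\alpha+\kappa\,m_\alpha(g_2)\big)\Big) \]
has a fixed point $(\xi_\e,\eta_\e,\alpha_\e)$ in
\[ \mathcal B=\{\|\xi\|_{H^2(\RN)}\le M_1\}\times\{\|\eta\|_X\le M_2\}\times D. \]
If $\lambda=1$, then $\xi_\e$ and $\eta_\e$ can be chosen even.
\end{proposition}

\begin{proof}
Whatever $M_1$ and $M_2$ are, \eqref{eq:sob} shows that for small $\e$ every point
of $\mathcal B$ satisfies
\[ \e\|\xi\|_{L^\infty}(1+\|\xi\|_{L^2})\le1,\qquad
 e^{\e^2|\eta|}\le2\sigma^{1/4},\qquad \e\eta^2\le\sigma^{1/4}. \]
By Lemma \ref{lem:A} and $e^{W^*_\alpha}\le C\sigma^{-2n-4}$, it follows that
\begin{equation}\label{eq:bounds}
E+\sigma^ne^{W^*_\alpha+\e^2\eta}\le C\sigma^{-7/2},\qquad
|B|\le C\sigma^n,\qquad |R|\le\e\sigma^{1/2}.
\end{equation}
Here and in the rest of this proof, the constants do not depend on
$\e,M_1,M_2$. Hence
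\[ |g_1|\le C\e\big(\sigma^{-7/2}+\xi^2\big),\qquad
 |g_2|\le C\sigma^{-7/2}\big(1+\sigma^{-n}|A_\e|+|\tilde\xi|\big). \]
Using $dy=\e^2dx$, Lemma \ref{lem:A} and $\sigma^{-3/2}\in L^2\cap L^\infty$, we
obtain
\[ \|g_1\|_{L^2(dx)}\le C_1,\qquad \|g_2\|_Y\le C_2(1+M_1). \]
Choose $M_1=C_1\|\mathcal L_1^{-1}\|$ and then
$M_2=C_2(1+M_1)\max_D\|S_\alpha\|$. For small $\e$, the map $\Gamma_\e$ sends
$\mathcal B$ into itself.

Fix such an $\e$. In the weak topology, the convex set $\mathcal B$ is compact and
metrizable. Along a weakly convergent sequence in $\mathcal B$, the functions $\xi$
and $\eta$ converge pointwise by \eqref{eq:sob}, and hence so do $g_1$ and $g_2$.
Being bounded in $L^2$ and in $Y$ respectively, they converge weakly. As
$S_\alpha$ and $m_\alpha$ are norm continuous in $\alpha$, the map $\Gamma_\e$ is
weakly continuous. The Schauder-Tychonoff theorem gives a fixed point.

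If $\lambda=1$, then $U=0$, $h=1$ and $D=\{0\}$. So $\Gamma_\e$ preserves the
closed convex subset of $\mathcal B$ where $\xi$ and $\eta$ are even, and we apply
the theorem to that subset.
\end{proof}

Let $m_\e$ be the value of $m_\alpha(g_2)$ at this fixed point. By Lemma
\ref{lem:S}, the fixed point solves \eqref{eq:system} as soon as $m_\e=0$. This
holds by definition if $\lambda\notin\mathbb N$. It also holds if $\lambda=1$,
because $g_2$ is then even and $Z$ is odd.

\subsection{The case $\lambda\in\{2,3,\dots\}$}
Now $D$ is the unit disc. The equation $\alpha_\e=\Pi(\alpha_\e+\kappa m_\e)$ says
that $\kappa m_\e=t\alpha_\e$ for some $t\ge0$, with $t=0$ if $|\alpha_\e|<1$. Thus
\begin{equation}\label{eq:VI}
\kappa\Ree(\bar\alpha_\e m_\e)\ge0,\qquad\mbox{and}\qquad
m_\e=0\ \mbox{ if }|\alpha_\e|<1.
\end{equation}

\begin{proposition}\label{prop:limit}
Suppose that $\alpha_\e\to\alpha=re^{\ii\theta}$ along a sequence $\e\to0$. Then
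along this sequence
\begin{equation}\label{eq:limit}
m_\e\to m(\alpha):=-\kappa I(r)e^{\ii\theta}-\int_{\RN}\rho AZ\,dy,
\end{equation}
where
\[ I(r)=32\lambda^3\int_{\mathbb C}
 \frac{\big(|\zeta+r|^{2-2/\lambda}-|\zeta-r|^{2-2/\lambda}\big)\Ree\zeta}
 {(1+|\zeta|^2)^5}\,d\zeta \]
and $d\zeta$ is Lebesgue measure. Moreover $I(r)>0$ for $r>0$.
\end{proposition}

\begin{proof}
For fixed $y\ne0$ we have $|x|\to\infty$, $\e\xi_\e\to0$ and $\e^2\eta_\e\to0$. So
Lemma \ref{lem:A} and \eqref{eq:bounds} give the pointwise limits
\begin{gather*}
e^v\to1,\qquad f'(U)\to-1,\qquad E\to e^{W_\alpha},\qquad R\to0,\\
A_\e\to|y|^nA,\qquad B\to-\frac{b^2}{2(2+b)}|y|^n.
\end{gather*}
In the variable $y$, the equation $\mathcal L_1\xi_\e=g_1$ reads
\[ \e^2\Delta\tilde\xi_\e+f'(U)\tilde\xi_\e
 =aE\Big(1+\frac{b-2}2e^v-2\e^2E\Big)+O(\e^2\tilde\xi_\e^2). \]
The functions $\tilde\xi_\e$ are bounded in $L^2$, and $f'(U)$, $e^v$, $E$ are
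uniformly bounded. Testing with functions in $C_c^\infty(\RN)$, we conclude that
\[ \tilde\xi_\e\rightharpoonup-\frac{ab}2e^{W_\alpha}
 \quad\mbox{weakly in }L^2(\RN). \]
In $g_2Z$, the coefficient of $\tilde\xi_\e$ and all the remaining terms converge
pointwise and are dominated by $C\sigma^{-7/2}\in L^1\cap L^2$. Therefore
\[ m_\e\to\int\Big((4-ab)e^{2W_\alpha}-\rho A
 -\frac{ab^3}{4(2+b)}\rho e^{W_\alpha}\Big)Z\,dy
 =\int(\kappa\rho^2-\rho A)Z\,dy. \]
The $\lambda$-to-one substitution $\zeta=y^\lambda+\alpha$ gives
\[ \int\rho^2Z\,dy=64\lambda^3\int_{\mathbb C}
 \frac{|\zeta-\alpha|^{2-2/\lambda}\,\zeta}{(1+|\zeta|^2)^5}\,d\zeta
 =-I(r)e^{\ii\theta}. \]
For the last equality, rotate $\zeta$ by $\theta$, discard the imaginary part by
the symmetry $\zeta\mapsto\bar\zeta$, and average over $\zeta\mapsto-\zeta$.
Finally, for $r>0$ the difference $|\zeta+r|-|\zeta-r|$ has the sign of
$\Ree\zeta$, so $I(r)>0$.
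\end{proof}

Under the hypotheses of Theorem \ref{T1}, the integral in \eqref{eq:limit} vanishes
for every $\alpha$. Indeed, if $\lambda=2$, then $A=0$ by (2). If $\lambda\ge3$,
then $\rho Z$ is invariant under the rotations $y\mapsto e^{2\pi\ii l/\lambda}y$,
while the average of $A$ over these rotations is zero. By \eqref{eq:VI}, every
limit point $\alpha=re^{\ii\theta}$ of $\alpha_\e$ satisfies
\[ 0\le\kappa\Ree\big(\bar\alpha\,m(\alpha)\big)=-\kappa^2rI(r), \]
so $r=0$. Hence $\alpha_\e\to0$, and \eqref{eq:VI} gives $m_\e=0$ for all small
$\e$.

\subsection{Proof of Theorem \ref{T1}}\label{ss:end}
For every $\lambda$, we have shown that \eqref{eq:ansatz} defines a solution of
\eqref{eq:main} for all small $\e$, and that $\alpha_\e\to0$. The function
$u_{1,\e}+\ln2-U=\e\xi_\e$ is $O(\e)$ uniformly. It also tends to $0$ at infinity,
since $\xi_\e\in H^2(\RN)$. Write $\eta_\e=\psi_\e+\gamma_\e\ln\sigma$ with
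$\psi_\e\in H^2(S^2)$ and $|\gamma_\e|\le M_2$. Then
\[ u_{2,\e}(x)=(n-4\lambda+\e^2\gamma_\e)\ln|x|+O(1)\quad\mbox{as }|x|\to\infty, \]
so $\beta_\e=\lambda+1-\frac12\e^2\gamma_\e$. Finally, by \eqref{eq:sob},
\[ w_\e-\ln P_\e=W^*_{\alpha_\e}+\e^2\eta_\e-\frac b2\e\,\xi_\e(\cdot/\e)
 \to W^*_0\quad\mbox{in }C^0_{loc}(\RN). \]
This is \eqref{eq:conv} with $W=W_0$. \hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
Only the case $b=1$, $N_1=2$, $N_2=0$, $p_2=-p_1\ne0$ remains. Here $\lambda=2$,
$\kappa>0$ and $\tau=-p_1^2\neq0$. The conditions (1) and (2) were not used in
Propositions \ref{prop:fixed} and \ref{prop:limit} or in \eqref{eq:VI}, so we only
have to compute the integral in \eqref{eq:limit}. The mean of $1/(\zeta-\alpha)$
over the circle $|\zeta|=t$ is $-1/\alpha$ for $t<|\alpha|$ and $0$ for
$t>|\alpha|$. Hence
\[ \int\rho A\,dy
 =16\Ree\int_{\mathbb C}\frac{\tau\,d\zeta}{(\zeta-\alpha)(1+|\zeta|^2)^2}
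 =-16\pi\frac{\Ree(\tau\bar\alpha)}{1+|\alpha|^2}. \]
Since $\partial\rho/\partial\bar\alpha=-2\rho Z$, differentiation gives
$\int\rho AZ\,dy=4\pi(\tau-\bar\tau\alpha^2)(1+r^2)^{-2}$. Writing
$\tau e^{-\ii\theta}=\tau_1+\ii\tau_2$, we get
\[ e^{-\ii\theta}m(\alpha)=-\kappa I(r)
 -4\pi\,\frac{(1-r^2)\tau_1+\ii(1+r^2)\tau_2}{(1+r^2)^2}. \]
For $r=1$ the real part is $-\kappa I(1)<0$. By \eqref{eq:VI}, no limit point of
$\alpha_\e$ lies on the unit circle. So $m_\e=0$ for all small $\e$, and every
limit point is a zero of $m$ with $r<1$.

At such a zero we have $r>0$, $\tau_2=0$ and $\tau_1=-|\tau|$, which determines
$\theta$. We also have
\[ \kappa I(r)=4\pi|\tau|\frac{1-r^2}{(1+r^2)^2}. \]
The right side decreases on $(0,1)$. The left side increases: if
$\zeta=\zeta_1+\ii\zeta_2$, then $\phi(t)=t(t^2+\zeta_2^2)^{-1/2}$ is increasing,
so
\[ \partial_r\big(|\zeta+r|-|\zeta-r|\big)=\phi(r+\zeta_1)-\phi(r-\zeta_1) \]
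has the sign of $\zeta_1$. Thus $r$ is determined as well, and $\alpha_\e$
converges to some $\alpha_*\neq0$. The argument of Section \ref{ss:end} now
applies with $W=W_{\alpha_*}$. \hfill$\square$

\medskip
\noindent{\bf Remark}.
The longer argument of \cite{CKLL} also shows that the projected problem has a
locally unique solution and that $\alpha_\e=O(\e)$. These facts are not part of
Theorem \ref{T1}, and we have neither used nor reproved them.

\end{document}
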